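\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\A{\mathcal A}
\newcommand\D{\mathcal D}
\newcommand\G{\mathcal G}
\newcommand\M{\mathcal M}
\newcommand\N{\mathcal N}
\newcommand\Eq{\mathfrak N}
\newcommand\R{\mathbb R}
\newcommand\g{\mathfrak g}
\newcommand\tg{\mathfrak t}
\newcommand\cg{\mathfrak c}
\newcommand\p{\partial}
\newcommand\ot{\otimes}
\newcommand\vp{\varphi}
\newcommand\Ann{\operatorname{Ann}}

\begin{document}

\title{\bf Order of generating differential invariants:\\
Stabilizers of jets and\\ Linear bound in the finiteness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the order of the generators in the Lie--Tresse theorem for a
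pseudogroup acting on a differential equation. Under a faithfulness condition
on the symbols of invariants, and for equations with pure symbol, this order is
bounded linearly by the dimension of the pseudogroup at its level of
involutivity. The condition is automatic for hypersurfaces and for geometric
structures with infinitely many invariants, and for pseudogroups of small
functional dimension. Linear growth is optimal. Without the condition the order
can be doubly exponential, even for a transitive involutive pseudogroup of order
two acting on all submanifolds of a given dimension.%
\footnote{pseudogroup, differential invariants, Lie--Tresse theorem, stabilizer,
Spencer cohomology, syzygy.}
\end{abstract}

\section*{Introduction}

It goes back to S.\,Lie and A.\,Tresse \cite{Tr} that the differential
invariants of a continuous pseudogroup can be recovered from finitely many of
them by invariant differentiation. Proofs at generic jets were given by Kumpera
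\cite{Kum}, by Mu\~noz, Muriel and Rodr\'\i guez \cite{MMR} and, for eventually
free actions, by Olver and Pohjanpelto \cite{OP}; see also \cite{Ar}. Kruglikov
and Lychagin \cite{KL1} extended the theorem to actions on differential
equations, deriving it from the eventual vanishing of the cohomology of
covariants. Later they made it global for algebraic actions \cite{KL2}.

To apply the theorem one has to know at which order to stop. For a Lie group
the stabilization theorem bounds the order of the generators by the dimension of
the group plus a constant \cite{Ov,Ol}. For infinite pseudogroups the works
above rest on Noetherian arguments and give no a priori bound. The general
estimates for Gr\"obner bases of modules over rings of differential operators
\cite{CG,AL}, which one could apply to the linearized problem, are doubly
exponential in the number of variables.

In this paper we show that the bound is linear for a large class of actions.
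Let a pseudogroup $G$ of order $k$ act on submanifolds of dimension $n$ and
codimension $r$ in a manifold $M$ of dimension $m$, and put $d=\dim G^k-m$. We
call the action \emph{faithful} if neither a non-zero tangent vector of the
submanifold, nor a non-zero linear map of its normal space coming from the
isotropy, annihilates the symbols of all invariants (Definition~\ref{faith}).
For faithful actions we prove the following (Theorems \ref{main} and
\ref{bezout}).
\begin{itemize}
\item[-] If $G$ is involutive of order $k$ and no equation is imposed, the
invariants are generated in order $k(nd+k)$.
\item[-] On an involutive equation of order $k$ with pure symbol and
non-characteristic tangent spaces, they are generated in order $k^2(nd+n+1)$.
\item[-] If $G$ is only known to have order $k$ and no equation is imposed, they
are generated in order $m^{r+6}k^{r+2}$.
\end{itemize}
Faithfulness takes the place of the assumption in \cite{KL1} that there are $n$
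horizontally independent invariants, which it implies. It holds for hypersurfaces and for sections of natural
bundles as soon as there are more than $n$ independent invariants. It also holds
when the equation has no Cauchy characteristics and every component of its
characteristic variety, embedded ones included, has larger dimension than the
characteristic variety of $G$.

The linear growth in $d$ is attained, and the last bound cannot be lowered below
$k^r$ (Proposition~\ref{wronski}). One would like to have such bounds under the
hypotheses of \cite{KL1} alone, but this is impossible. For $n=22t-1$ we construct a transitive
involutive pseudogroup with $k=2$ and $d=O(n^4)$ whose invariants are not
generated below order $2^{2^{t-1}}-2$ (Theorem~\ref{lower}).

The upper bounds use a classical principle, related to Terracini's lemma: the
stabilizer of a regular point acts trivially on the normal space to the orbit.
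In jets it shows that a few invariants already force the stabilizer to vanish.
These few are found by a count of dimensions, as in the usual proof of the Ore
property. The lower bound rests on the ideals of Mayr and Meyer \cite{MM} in the
form given by Koh \cite{Koh}. Hiding their syzygies in an object of small
complexity is in the spirit of \cite{MP}.

We do not determine the best dependence on $n$ and $k$. In particular the
exponent of $k$ in the last bound is only located between $r$ and $r+2$. Our
upper bounds concern the order of the generators; we claim no such bound for the
vanishing of the cohomology of covariants.

\section{Pseudogroups and invariants}

In this section we fix the notation and reduce the generation of invariants to a
question about one module of differential operators. All objects are real and
smooth.

\subsection{Equations and symbols}

Let $\dim M=m=n+r$ with $n,r\ge1$, and fix $k\ge1$. We consider a formally
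integrable Lie pseudogroup $G=\{G^i\}$ and a $G$-invariant formally integrable
equation $\Eq=\{\Eq^i\subset J^i_r(M)\}$ with $\Eq^0=M$, both of order at most
$k$, as in \cite{KL1}. Transitivity is not needed. The equation is
\emph{trivial} if $\Eq^i=J^i_r(M)$. Let $\G^i\subset J^iTM$ be the linear Lie
equation of $G$. Put
$$
d_i=\operatorname{rank}\G^i=\dim G^i-m,\qquad d=d_k.
$$

A point $a_\infty=[N]^\infty_a$ of $\Eq^\infty$ determines $\tg=T_aN$,
$\nu=T_aM/\tg$ and the polynomial rings $R=S(\tg)\subset S=S(T_aM)$. The dual
$\g^*=\bigoplus_{i\ge0}(\g^i)^*$ of the symbol of $G$ is a graded quotient of
$S\ot T_a^*M$ with relations of degree $\le k$. The dual $h^*$ of the symbol of
$\Eq$ is a graded quotient of $R\ot\nu^*$, and $h^*_0=\nu^*$. The dimension of a
module means its Krull dimension. A module is \emph{pure} of dimension $p$ if
all its non-zero submodules have dimension $p$. For example $h^*$ is pure for
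the trivial equation, for one scalar equation, and whenever it is
Cohen--Macaulay.

The plane $\tg$ is \emph{non-characteristic} if $\g^*$ is finitely generated
over $R$. This is an open condition. By Noether normalization it holds for
generic $\tg$ when $\g^*$ has dimension $\le n$, and in this case it is the
first regularity assumption of \cite[\S2.4]{KL1}.

We say that $G$ (or $\Eq$) is \emph{involutive of order $k$} if its Spencer
cohomology $H^{i,*}$ vanishes for $i\ge k$. Equivalently, the dual symbol has
Castelnuovo--Mumford regularity $\le k-1$. Recall that the regularity of a
graded module does not change if we regard it over a polynomial subring,
generated by linear forms, over which it is finite \cite[Ch.\,4]{Ei}.

Write $B_p(i)=\binom{p+i}{p}$ for $i\ge0$, and $B_p(i)=0$ for $i<0$. For
$p\ge1$ and $i,c\ge0$,
\begin{equation}\label{binom}
B_p(i)=\tfrac{p+i}{p}\,B_{p-1}(i),\qquad B_p(i)-B_p(i-c)\le c\,B_{p-1}(i).
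\end{equation}
If $G$ is involutive of order $k$, its Cartan characters satisfy
$\sum s_t=\dim\g^k$ and $d_i=d_{k-1}+\sum_{t\ge1}s_tB_t(i-k)$ for $i\ge k$, see
\cite{Se}. Hence, if $\g^*$ has dimension $\le p$, then for all $i$
\begin{equation}\label{cartan}
d_i\le d\,B_p(i),\qquad\text{and}\qquad
d_i\le s_pB_p(i)+d\,B_{p-1}(i)\ \text{ if }p\ge1.
\end{equation}

\subsection{Relations and variants}

Choose local coordinates $(x^\mu,u^\alpha)$ in which the submanifolds are graphs
over $x$. Let $\A$ be the sheaf of functions on $\Eq^\infty$, let $D_\mu$ be the
total derivatives, and put $\D=\A[D_1,\dots,D_n]$. The Cartan forms on
$\Eq^\infty$ make a $\D$-module $\Omega$, generated by
$\theta^\alpha=du^\alpha-\sum u^\alpha_\mu dx^\mu$. It is filtered by the spans
$\Omega_i$ of the $D^\sigma\theta^\alpha$ with $|\sigma|\le i$, and the
associated graded module has fiber $h^*$.

Let $X=\sum v^\mu\p_{x^\mu}+\sum\eta^\alpha\p_{u^\alpha}$ stand for a general
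formal solution of the Lie equation. Denote by $F_i$ the sheaf of expressions
that are linear in the derivatives of $X$ of order $\le i$, with coefficients in
$\A$, taken modulo the Lie equation. Thus $F_i$ is dual to the pull-back of
$\G^i$. The union $\M=\bigcup F_i$ is a filtered $\D$-module whose graded module
has fiber $\g^*$, regarded over $R$.

Evaluation of Cartan forms on the prolongation of $X$ is a homomorphism of
$\D$-modules
$$
\lambda:\Omega\to\M,\qquad
\theta^\alpha\mapsto\vp^\alpha=\eta^\alpha-\textstyle\sum u^\alpha_\mu v^\mu .
$$
Put $\N_i=\lambda(\Omega_i)\subset F_i$, $\Theta=\operatorname{Ker}\lambda$ and
$\Theta_i=\Theta\cap\Omega_i$. We call the sections of $\Theta$
\emph{relations}. At a point $a_\infty$ let $\Theta_i(a_\infty)$ be the kernel
of $\lambda$ on the fiber of $\Omega_i$, and put
$$
W_i=\Theta_i(a_\infty)/\Theta_{i-1}(a_\infty)\subset h^*_i,\qquad
W=\textstyle\bigoplus W_i .
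$$
The space $\Theta_i(a_\infty)$ annihilates both the tangent space $\Delta_i$ to
the $G^i$-orbit and the horizontal plane $L=T_{a_i}j_i(N)$. So, except for at
most $n$ values of $i$, the space $W_i$ is the quotient
$\Ann\Delta_i/\Ann\Delta_{i-1}$ considered in \cite[\S1.4]{KL1}. Following that
paper, we call the elements of $W$ \emph{variants}. By definition
\begin{equation}\label{codim}
\dim(h^*/W)_{\le i}=\operatorname{rank}\bigl(\lambda|\Omega_i\bigr)\le d_i .
\end{equation}

An open subset of $\Eq^\infty$ is \emph{$j$-regular} if these ranks are constant
on it for $i\le j$, and \emph{regular} if they are constant for all $i$. Every
non-empty open set contains a non-empty $j$-regular one. At the points of a
regular set $W$ is an $R$-submodule of $h^*$.

\subsection{Faithful actions}

Consider the jets $X\in\G^k_a$ whose restriction to $N$ has zero $k$-jet, that is,
$D^\sigma v^\mu=D^\sigma\vp^\alpha=0$ for $|\sigma|\le k$. The linear part of
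such an $X$ vanishes on $\tg$ and induces an endomorphism $C$ of $\nu$. Let
$\cg\subset\operatorname{End}\nu$ be the space of all these $C$.

Since $X$ fixes $a_k$, the map $C$ preserves the symbol of $\Eq$. So it acts on
$h^*$ as an $R$-linear map of degree $0$. A vector $v\in\tg$ acts on $h^*$ by
multiplication, with degree $1$.

\begin{dfn}\label{faith}
The action is \emph{$j$-faithful} at $a_\infty$ if no non-zero $v\in\tg$ and no
non-zero $C\in\cg$ annihilates $W_0\oplus\dots\oplus W_j$. It is
\emph{faithful} on an open set $V\subset\Eq^\infty$ if, for some $j$, it is
$j$-faithful at all points of $V$.
\end{dfn}

For the trivial equation it is enough that the variants involve all normal
directions, meaning that $W$ is not contained in $R\ot\Ann(z)$ for any
$0\ne z\in\nu$.

\subsection{Differential invariants and Tresse derivatives}

A differential invariant of order $\le i$ is a local function on $\Eq^i$ whose
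differential annihilates $\Delta_i$. If $f_1,\dots,f_n$ are invariants with
independent horizontal differentials, the Tresse derivatives are defined by
$\hat dI=\sum\hat\p_\mu(I)\,\hat df_\mu$. They commute and take invariants to
invariants.

\begin{dfn}
The invariants are \emph{generated in order $l$} on an open set $V$ if every
point of an open dense subset of $V$ has a neighborhood with the following
property. There are invariants $f_1,\dots,f_n$ as above and finitely many
invariants $g_t$ on it, all of order $\le l$, such that every germ of an
invariant at a point of the neighborhood is a smooth function of finitely many
of the $f_\mu$ and $\hat\p^Jg_t$.
\end{dfn}

This is the conclusion of the Lie--Tresse theorem of \cite[\S2.4]{KL1}, with the
order specified.

\begin{prop}\label{tresse}
Suppose that on an open set $V$ the map $\lambda$ is onto, all $v^\mu$ belong to
$\N_l$, and $\Theta$ is locally generated over $\D$ by finitely many sections of
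$\Theta_l$. Then the regular open sets cover a dense subset of $V$, and the
invariants are generated in order $l$ on $V$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{basis} of the Appendix to the preimage of $\Theta$ in $\D^r$.
Every non-empty open subset of $V$ then contains a non-empty open set on which
$\M=\Omega/\Theta$ has an $\A$-basis of elements $D^\sigma\vp^\alpha$, those
with $|\sigma|\le i$ spanning $\N_i$, and on which
\begin{equation}\label{stab}
\Theta_{i+1}=\Theta_i+\textstyle\sum D_\mu\Theta_i\qquad(i\ge l_1)
\end{equation}
for some $l_1\ge l$. This set is regular, and we work on it.

Let $i\ge l$. The prolongation of $X$ at $a_i$ is described by the values of
$v^\mu$ and $D^\sigma\vp^\alpha$, $|\sigma|\le i$, and the latter determine the
former. Hence $\Delta_i$ has constant rank and $\Delta_i\cap L=0$. By the
Frobenius theorem $\Ann\Delta_i$ is locally spanned by the differentials of a
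complete system of invariants of order $\le i$. It restricts onto $L^*$ with
kernel $\Theta_i$.

So we can choose $f_1,\dots,f_n$ of order $\le l$ with independent horizontal
differentials. As $I$ runs through a complete system of order $\le i$, the forms
$$
\omega_I=dI-\textstyle\sum\hat\p_\mu(I)\,df_\mu
$$
span $\Theta_i$. The $\hat\p_\mu$ form a basis of the total derivatives and
preserve each $df_{\mu'}$, whence $\hat\p_\mu\omega_I=\omega_{\hat\p_\mu I}$.

Let $\{g_t\}$ be a complete system of order $\le l$. By hypothesis the forms
$\omega_{\hat\p^Jg_t}$ span $\Theta$ over $\A$. Thus the differentials of a
complete system of order $\le l_1$ are combinations of the differentials of
finitely many functions $f_\mu,\hat\p^Jg_t$. On the open dense set where this
finite family has locally constant rank, the invariants of order $\le l_1$ are
locally functions of it.

For $i\ge l_1$, formula (\ref{stab}) shows that $\Ann\Delta_{i+1}$ is spanned at
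every point by the differentials of the invariants of order $\le i$ and of their
Tresse derivatives. Induction and the implicit function theorem finish the
proof.
\end{proof}

\section{Homological methods}

In this section we first bound the order of the generators by the level at which
the action becomes faithful, and then bound this level.

\subsection{Stabilizers of jets}

\begin{prop}\label{stabilizer}
Let the action be $j$-faithful on a $(j+k)$-regular open set. Then on this set
$$
F_i\subset\N_{j+i(j+k)}\qquad\text{for all }i\ge0.
$$
In particular $\lambda$ is onto and $v^\mu\in\N_j$.
\end{prop}

\begin{proof}
The vertical differential $d_V:\A\to\Omega$ extends to an operator
$\nabla:\M\to\M\ot_\A\Omega$. Namely, if $g$ is a partial derivative of a
component of $X$ and $c\in\A$, put
$$
\nabla(cg)=g\ot d_Vc+c\textstyle\sum_\beta\p_{u^\beta}g\ot\theta^\beta .
$$
This is well defined because the prolonged Lie equation is closed under
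differentiation. It commutes with the $D_\mu$, which act on the tensor product
by the Leibniz rule. We have
\begin{equation}\label{nabla}
\nabla\vp^\alpha=\sum_\beta\vp^\alpha_\beta\ot\theta^\beta
-\sum_\mu v^\mu\ot D_\mu\theta^\alpha,\qquad
\vp^\alpha_\beta=\p_{u^\beta}\eta^\alpha-\sum_\mu u^\alpha_\mu\,\p_{u^\beta}v^\mu .
\end{equation}

Fix a point $a_\infty$ and a variant $w\in W_i$, $i\le j$. By regularity $w$ is
the symbol of a relation
$A=\sum_{|\sigma|\le i}A^\sigma_\alpha D^\sigma\theta^\alpha$ defined near the
point. Applying $\nabla$ to $\sum A^\sigma_\alpha D^\sigma\vp^\alpha=0$ gives
\begin{equation}\label{terr}
\sum D^\sigma\vp^\alpha\ot d_VA^\sigma_\alpha+
\sum A^\sigma_\alpha D^\sigma\Bigl(\sum_\beta\vp^\alpha_\beta\ot\theta^\beta
-\sum_\mu v^\mu\ot D_\mu\theta^\alpha\Bigr)=0 .
\end{equation}

{\bf 1.} Evaluate (\ref{terr}) at $a_\infty$ on a formal field
$X\in\G^\infty_a$ that annihilates $\N_j$. The first sum vanishes. The second
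lies in the fiber of $\Omega_{i+1}$, and its symbol is $-v\cdot w$, where
$v\in\tg$ has the components $v^\mu(X)$. Thus $v$ annihilates $W_i$ for all
$i\le j$, and so $v=0$. Since $\N_j$ is a subbundle, $v^\mu\in\N_j$.
Consequently $F_0\subset\N_j$, and $D^\sigma v^\mu\in\N_{j+k}$ for
$|\sigma|\le k$.

{\bf 2.} Now let $X$ annihilate $\N_{j+k}$. By step 1 the restriction of $X$ to
$N$ has zero $k$-jet, so the matrix $C=(\vp^\alpha_\beta(X))$ belongs to $\cg$.
As $v^\mu$ and its first total derivatives vanish on $X$, the second sum in
(\ref{terr}) now lies in the fiber of $\Omega_i$, and its symbol is $C\cdot w$.
Hence $C=0$. This proves that $\vp^\alpha_\beta\in\N_{j+k}$.

{\bf 3.} By (\ref{nabla}) and the first two steps,
$\nabla\N_i\subset\N_{i+j+k}\ot\Omega$ for all $i$. Suppose that
$F_i\subset\N_c$, and let $g$ be a partial derivative of order $\le i$ of a
component of $X$. Then $\nabla g=\sum\p_{u^\beta}g\ot\theta^\beta$, and the
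$\theta^\beta$ are independent at every point. So $\p_{u^\beta}g\in\N_{c+j+k}$.
The same holds for $\p_{x^\mu}g=D_\mu g-\sum u^\beta_\mu\p_{u^\beta}g$. Thus
$F_{i+1}\subset\N_{c+j+k}$, and the claim follows by induction.
\end{proof}

\subsection{Generators of the relations}

\begin{lemma}\label{present}
Let $\tg$ be non-characteristic. Then the $R$-module $\g^*$ has a presentation
with generators of degree $<e$ and relations of degree $\le e$, where
\begin{itemize}
\item[-] $e=k$ if $G$ is involutive of order $k$;
\item[-] $e=r(mk-1)+k$ in general, and the number of generators can then be
taken to be $m(mk)^r$.
\end{itemize}
\end{lemma}

\begin{proof}
In the first case $\g^*$ has regularity $\le k-1$ over $R$.

In general, the Fitting ideal of the $S$-module $\g^*$ annihilates it, has the
same support, and is generated by minors of degree $\le mk$. Its image in
$S/\tg S$, a polynomial ring in $r$ variables, has finite codimension. So it
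contains $r$ forms of degree $mk$ that make a regular sequence together with a
basis of $\tg$. The quotient $S'$ of $S$ by these forms is a free $R$-module of
rank $(mk)^r$, with a basis of degrees $\le r(mk-1)$. Over $S'$ the module
$\g^*$ has $m$ generators of degree $0$ and relations of degree $\le k$.
Multiplying both by the basis of $S'$ gives the presentation.
\end{proof}

Below $e$ denotes either of these numbers, as appropriate.

\begin{prop}\label{tietze}
In the situation of Proposition~\ref{stabilizer} suppose that the planes $\tg$
are non-characteristic, and put $l=e(j+k)$. Then $\Theta$ is locally generated
by finitely many sections of $\Theta_l$. Moreover $F_i\subset\N_{i+l}$ for all
$i$.
\end{prop}

\begin{proof}
Choose a local basis $\{b_t\}$ of $F_{e-1}$ adapted to the filtration, with
$b_t$ of degree $e_t$. Let $P$ be the free $\D$-module on symbols $[b_t]$ of
degrees $e_t$, with the corresponding filtration $P_i$. By Lemma~\ref{present}
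the map $\operatorname{gr}P\to\operatorname{gr}\M$ is onto at every point.
Hence $P_i\to F_i$ is onto, and the graded pieces $Z_i$ of the kernel of the
graded map are vector bundles.

At every point $Z=\bigoplus Z_i$ is generated in degrees $\le e$. This follows
from Lemma~\ref{present} and the exact sequence
$$
\operatorname{Tor}_1^R(\g^*,\R)\to Z/\tg Z\to
\operatorname{gr}P/\tg\operatorname{gr}P .
$$
So the bundle maps $\tg\ot Z_i\to Z_{i+1}$ are onto for $i\ge e$. Every section
of $Z_i$ is the symbol of a section of $K=\operatorname{Ker}(P\to\M)$. By
induction on the degree, $K$ is generated by the vector bundle $K\cap P_e$.

Proposition~\ref{stabilizer} provides $\omega_t\in\Omega_{j+e_t(j+k)}$ with
$\lambda(\omega_t)=b_t$. Define $\pi:P\to\Omega$ by $\pi[b_t]=\omega_t$. Since
$e_t<e$, we have $e-e_t+j+e_t(j+k)\le l$, so $\pi(P_e)\subset\Omega_l$.
Likewise $\pi(P_i)\subset\Omega_{i+l}$, which gives $F_i\subset\N_{i+l}$.

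Choose $p^\alpha\in P_0$ mapping to $\vp^\alpha$. Let $\Theta'$ be generated by
$\pi(K\cap P_e)$ and the forms $\theta^\alpha-\pi(p^\alpha)$. All of these lie
in $\Theta_l$. Every $\omega\in\Omega$ is congruent modulo $\Theta'$ to some
$\pi(p)$. If $\omega\in\Theta$, then $p\in K$, and so $\pi(p)\in\Theta'$. Thus
$\Theta=\Theta'$.
\end{proof}

Propositions \ref{tresse}, \ref{stabilizer} and \ref{tietze} together give a
statement that is valid for every equation.

\begin{theorem}\label{gap}
Let the action be $j$-faithful on an open set $V\subset\Eq^\infty$ on which the
planes $\tg$ are non-characteristic. Then the invariants are generated in order
$e(j+k)$ on $V$. \qed
\end{theorem}

\subsection{The level of faithfulness}

We begin with a case in which faithfulness can be read off from the symbols.

\begin{prop}\label{small}
Let $\g^*$ have dimension $q$ at a point. Suppose that every non-zero submodule
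of $h^*$ has dimension $>q$, and that no non-zero $v\in\tg$ annihilates $h^*$.
Then the action is $j$-faithful at this point whenever $B_{q+1}(j)>d_j$. This
holds for all large $j$, and for $j=nd$ if $G$ is involutive of order $k$.
\end{prop}

\begin{proof}
Let $\ell$ be the endomorphism of $h^*$ given by a non-zero $v\in\tg$ or
$C\in\cg$. There is $z\in h^*_0$ with $\ell z\ne0$. The module $R\cdot\ell z$
has dimension $\ge q+1$, so $\dim\ell(h^*_{\le j})\ge B_{q+1}(j)$. If $\ell$
annihilates $W_{\le j}$, then $\dim\ell(h^*_{\le j})\le d_j$ by (\ref{codim}).
The last claims follow from $d_j=O(j^q)$, and from (\ref{binom}), (\ref{cartan})
and $q+1\le n$.
\end{proof}

Next we show that on a pure equation an action that is faithful at some level
is faithful at a low level.

\begin{prop}\label{count}
Suppose that on an open set $V$ the action is faithful, the planes $\tg$ are
non-characteristic, and $h^*$ is pure of dimension $p\ge1$. Then $\g^*$ has
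dimension $\le p$. Put $s=\lim d_i/B_p(i)$. Assume that
$$
d_i\le sB_p(i)+E\,B_{p-1}(i)\qquad\text{for all }i,
$$
and that at every point $h^*$ is generated by elements of degree $\le\kappa$
over a polynomial subring $R'\subset R$ in $p$ linear forms. Then the action is
$j$-faithful on an open dense subset of $V$, where
$j=n\bigl(E+(s+1)\kappa\bigr)$.
\end{prop}

\begin{proof}
By Propositions \ref{tresse}, \ref{stabilizer} and \ref{tietze}, a dense subset
of $V$ is covered by regular open sets, on each of which
$\N_i\subset F_i\subset\N_{i+c}$ for some constant $c$. Fix a point of such a
set. Then $W$ is a submodule of $h^*$. By (\ref{codim}) the function
$\dim(h^*/W)_{\le i}$ lies between $d_{i-c}$ and $d_i$. So $\g^*$ has dimension
$\le p$, and $h^*/W$ has rank $s$ over $R'$.

Suppose that an endomorphism $\ell$, given by a non-zero $v\in\tg$ or
$C\in\cg$, annihilates $W_{\le j}$. Put $W'=W\cap\operatorname{Ker}\ell$ and
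$Q=h^*/W'$. By faithfulness $W/W'\simeq\ell W$ is non-zero, and by purity it has
positive rank over $R'$. So $Q$ has rank $\ge s+1$, and it contains $s+1$
homogeneous elements of degree $\le\kappa$ that are independent over $R'$. On
the other hand $W'=W$ in degrees $\le j$. Therefore
$$
(s+1)B_p(j-\kappa)\le\dim Q_{\le j}\le d_j\le sB_p(j)+E\,B_{p-1}(j).
$$
By (\ref{binom}) this gives $p+j\le p\,(E+(s+1)\kappa)\le j$, a contradiction.
\end{proof}

\subsection{Finiteness theorem}

\begin{theorem}\label{main}
Let $G$ be involutive of order $k$, let $d=\dim G^k-m$, and let
$V\subset\Eq^\infty$ be open.
\begin{enumerate}
\item If $\Eq$ is trivial and the action is faithful on $V$, then the invariants
are generated in order $k(nd+k)$ on $V$.
\item The same bound holds for any equation $\Eq$ of order $\le k$, if at the
points of $V$ the planes $\tg$ are non-characteristic and $h^*$ satisfies the
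hypotheses of Proposition~\ref{small}.
\item Let $\Eq$ be involutive of order $k$. If on $V$ the action is faithful,
the planes $\tg$ are non-characteristic and $h^*$ is pure of positive dimension,
then the invariants are generated in order $k^2(nd+n+1)$ on $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case we apply Theorem~\ref{gap} with $e=k$.

1. Proposition~\ref{stabilizer} gives $d_i=O(i^n)$. So $\g^*$ has dimension
$\le n$, and the planes $\tg$ are non-characteristic on an open dense subset of
$V$. The module $h^*=R\ot\nu^*$ is pure of dimension $n$. By (\ref{cartan}),
Proposition~\ref{count} applies with $R'=R$, $\kappa=0$ and $E=d$. It gives
$j=nd$.

2. Proposition~\ref{small} gives $j=nd$.

3. Let $R'$ be a Noether normalization of $h^*$. The regularity of $h^*$ is at
most $k-1$, so we can take $\kappa=k-1$. By (\ref{cartan}) we can take $E=d$,
and $s=s_p\le d$. Proposition~\ref{count} gives $j\le nk(d+1)$.
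\end{proof}

Involutivity can be dropped, at a cost that is singly exponential in the
codimension.

\begin{theorem}\label{bezout}
Let $G$ have order $\le k$, let $\Eq$ be trivial, and let the action be faithful
on an open set $V$. Then the invariants are generated in order $m^{r+6}k^{r+2}$
on $V$.
\end{theorem}

\begin{proof}
As above, the planes $\tg$ are non-characteristic on an open dense subset of
$V$. Take the second presentation of Lemma~\ref{present}. It has $\rho=m(mk)^r$
generators, and $k\le e\le m^2k$. If $s$ is the rank of $\g^*$ over $R$, there
are $\rho-s$ independent relations of degree $\le e$. By (\ref{binom}),
$$
d_i\le\rho B_n(i)-(\rho-s)B_n(i-e)\le sB_n(i)+\rho e\,B_{n-1}(i).
$$
Proposition~\ref{count} with $\kappa=0$ gives $j=n\rho e$. By
Theorem~\ref{gap} the invariants are generated in order
$e(n\rho e+k)\le(n+1)\rho e^2\le m^{r+6}k^{r+2}$.
\end{proof}

\begin{remark}
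Generation here allows cancellations: an invariant of order $i$ may be expressed
through derivatives of the generators that have order greater than $i$. This is
why the proof does not need the cohomology of covariants to vanish at the level
of the generators.
\end{remark}

\section{Examples and lower bounds}

In this section the equation is trivial. We give two classes of actions to which
the theorems always apply, and then test the sharpness of the bounds and of the
hypothesis.

\subsection{Hypersurfaces and geometric structures}

\begin{cor}
Suppose that either $r=1$, or $G$ is lifted from the base of a natural bundle of
order $\le k$ and acts on its sections. Let $V$ be an open set carrying $n+1$
invariants with independent differentials. Then the action is faithful on $V$,
so Theorem~\ref{bezout} applies, and so does Theorem~\ref{main} if $G$ is
involutive of order $k$. In particular, for hypersurfaces the invariants are
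generated in order $m^7k^3$.
\end{cor}

\begin{proof}
At every point a non-trivial combination of the $n+1$ differentials vanishes on
$L$. So $W_{\le j}\ne0$, where $j$ is the largest of their orders. Multiplication
by $v\ne0$ is injective on the free module $h^*$. If $r=1$, every $C$ is a
scalar. For a natural bundle, a vector field on the base with zero $k$-jet lifts
to a field vanishing on the fiber, so $\cg=0$.
\end{proof}

For geometric structures the passage from $n$ independent invariants to all the
others is classical. What is added here is the a priori bound on the order at
which such invariants appear.

\subsection{Pseudogroups with Wronskian invariants}

Let $M$ have coordinates $x^1,\dots,x^n$, $y^1,\dots,y^{r-1}$, $u$. Fix a finite
non-empty set $\Gamma$ of monomials in $x^1,y$ that is closed under taking
divisors. Let $G_\Gamma$ consist of the translations in $x,y$ composed with the
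maps
$$
u\mapsto u+\sum_{\gamma\in\Gamma}\gamma(x^1,y)\,f_\gamma(x^2,\dots,x^n),
$$
where the functions $f_\gamma$ are arbitrary. This is a transitive formally
integrable pseudogroup. Apart from the translations, its dual symbol is a free
module over a polynomial ring in $n-1$ variables, with a basis indexed by
$\Gamma$ and of the same degrees. By Proposition~\ref{small} the action is
faithful.

\begin{prop}\label{wronski}
The invariants of $G_\Gamma$ are not generated in order less than $|\Gamma|$ on
any non-empty open set. In particular:
\begin{enumerate}
\item for all $n,r,k$ there is a faithful action of order $\le k$ that needs
generators of order at least $k^r$;
\item for all $n,r$ there is a faithful action, involutive of order $2$, with
$d=r(n+1)+\binom{n+1}2-1$, that needs generators of order at least $r$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathrm{Wr}$ be the Wronskian, with respect to $D_1$, of the monomials in
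$\Gamma$. It is a non-zero polynomial on jets, since for $y^i=(x^1)^{c^i}$ with
large $c$ the monomials become distinct powers of $x^1$.

Where $\mathrm{Wr}\ne0$, the functions $f_\gamma$ can change the jet of $u$ of
order $|\Gamma|-1$ arbitrarily, while $x$ and the jets of $y$ stay fixed. So
invariants of order $<|\Gamma|$ do not depend on the jets of $u$, and neither do
their Tresse derivatives with respect to such invariants. However, the Wronskian
of $\Gamma\cup\{u\}$ divided by $\mathrm{Wr}$ is an invariant, and it contains
$D_1^{|\Gamma|}u$.

For the first claim let $\Gamma$ consist of the monomials of degree $<k$ in each
variable. For the second take $\Gamma=\{1,y^1,\dots,y^{r-1}\}$, for which $\g^*$
has regularity $\le1$.
\end{proof}

Thus for fixed $n$ and $k=2$ the linear growth in Theorem~\ref{main} is optimal,
and the exponent $r+2$ in Theorem~\ref{bezout} cannot be lowered below $r$.

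\subsection{An action that is not faithful}

We use the following result of Koh \cite{Koh}, see also \cite[\S4]{MP}. For
every $t\ge1$ there is a homogeneous ideal in $22t-1$ variables, generated by
quadrics and one linear form, that has a minimal first syzygy of degree at least
$2^{2^{t-1}}$.

Replace this ideal by the one generated by its quadratic part. The two differ by
a one-dimensional space in degree $1$, so their minimal syzygies of degree $>3$
are equal in number. Hence for $t\ge2$ and $n=22t-1$ there are linearly
independent quadrics $p_1,\dots,p_c\in R_0=\R[\xi_1,\dots,\xi_n]$ whose syzygy
module $\mathrm{Syz}\subset R_0^c$ has a minimal generator with entries of degree
$$
\delta\ge2^{2^{t-1}}-2 .
$$

\begin{theorem}\label{lower}
For $t\ge2$ and $n=22t-1$ there is a transitive pseudogroup $G$, involutive of
order $2$, with $m=O(n^3)$ and $d=O(n^4)$, that has the following properties.
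Its action on all $n$-dimensional submanifolds satisfies the hypotheses of the
Lie--Tresse theorem of \cite{KL1}. Its invariants are not generated in order less
than $2^{2^{t-1}}-2$ on any non-empty open set.
\end{theorem}

\begin{proof}
Let $M$ have coordinates $x\in\R^n$, $u\in\R^c$, $w\in\R$ and $y_\gamma$, where
$\gamma$ runs over the multi-indices of length $3$. Let $G$ consist of the
translations in $x,y$ composed with the maps
$$
u^i\mapsto u^i+p_i(\p_x)\phi(x),\qquad
w\mapsto w+\psi(x)+\sum_{|\gamma|=3}y_\gamma\,\p_x^\gamma\phi(x),
$$
where $\phi$ and $\psi$ are arbitrary functions. The displacements form a
translation invariant vector space, because a shift of $y$ is absorbed by
$\psi$. So $G$ is a transitive pseudogroup.

The polynomial displacements form a graded space. Its part of degree $i$ comes
from $\phi$ of degree $i+2$ and $\psi$ of degree $i$, together with the
translations in $x,y$ if $i=0$. As a module over $R_0$, with
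$\xi_\mu=\p_{x^\mu}$, we therefore have
$$
\g^*\simeq T\oplus R_0\oplus I(2).
$$
Here $T$ is finite-dimensional and of degree $0$, and $I$ is the ideal generated
by the $p_i$ and all cubics. As $I$ contains all cubics, its regularity is at
most $3$. So $\g^*$ has regularity $\le1$ over $R_0$, and hence over $S$. It
follows that $G$ is formally integrable and involutive of order $2$. Clearly
$m=O(n^3)$ and $d=O(n^4)$.

Consider submanifolds that are graphs over $x$; their jets are dense. The first
regularity assumption of \cite{KL1} holds because the equation is trivial. The
second holds because the derivatives $D^\sigma y_\gamma$, $|\sigma|\ge1$, are
invariants.

For a local function $g$ on jets let $\ell_g$ be its linearization with respect
to $u$. It is a row of $c$ operators in total derivatives, which we regard as a
section of $\A\ot R_0^c$. Let $g$ be an invariant of order $\le l$. For any
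submanifold and any $\phi$ we can choose $\psi$ so that the displacement of $w$
vanishes along the submanifold. Hence $\ell_g$ annihilates
$(p_1(\p_x)\phi,\dots,p_c(\p_x)\phi)$ for all $\phi$. So
$\ell_g\in\A\ot\mathrm{Syz}'$, where $\mathrm{Syz}'$ is the submodule generated
by the syzygies with entries of degree $\le l$.

The functions $g$ with $\ell_g\in\A\ot\mathrm{Syz}'$ form a class that is closed
under smooth composition. It is closed under total derivatives too, since
$\ell_{D_\mu g}=D_\mu\circ\ell_g$. A Tresse derivative $\hat\p_\mu g$ is a
function of the total derivatives of $g,f_1,\dots,f_n$. So the class contains
everything that is generated in order $l$.

On the other hand, every $z\in\mathrm{Syz}$ gives an invariant
$\sum z_i(D)u^i$, whose linearization is $z$. Generation in order $l$ therefore
forces $\mathrm{Syz}'=\mathrm{Syz}$, that is, $l\ge\delta$.
\end{proof}

\begin{remark}
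Faithfulness fails here in a single normal direction. No variant involves
$\p_w$, because $\psi$ is arbitrary. If $\delta\ge3$, the ideal $(p_i)$ does not
contain all cubics, so some cubic $\phi\ne0$ is killed by all $p_i(\p_x)$. For a
suitable $\psi$ the corresponding field vanishes on $N$, and it gives a non-zero
$C\in\cg$ with image $\R\p_w$.

Both $\g^*$ and $h^*$ have dimension $n$ in this example. So the strict
inequality of dimensions in Theorem~\ref{main}(2) cannot be relaxed.
\end{remark}

\begin{remark}
The example also bears on the vanishing theorem of \cite[\S2.3]{KL1}. In positive
degrees the dual of the covariants $\mathfrak O$ is the direct sum of
$\mathrm{Syz}$ and of copies of $R_0$, one for each $y_\gamma$. Hence
$H^{\delta,0}(\mathfrak O)\ne0$. The threshold $l_0$ of that theorem is thus at
least doubly exponential in $n$, already for involutive pseudogroups of order
two and the trivial equation.
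\end{remark}

\appendix

\section{Standard bases with smooth coefficients}

We recall the standard fact that was used in Proposition~\ref{tresse}. Denote by
$\epsilon^1,\dots,\epsilon^r$ the basis of $\D^r$.

\begin{lemma}\label{basis}
Let $\mathcal J\subset\D^r$ be a submodule generated by finitely many sections
over a non-empty open set, and let $\mathcal J_i$ be its part of order $\le i$.
On some non-empty open subset the module $\D^r/\mathcal J$ has an $\A$-basis of
monomials $D^\sigma\epsilon^\alpha$, those with $|\sigma|\le i$ span the image
of the operators of order $\le i$, and
$\mathcal J_{i+1}=\mathcal J_i+\sum D_\mu\mathcal J_i$ for all large $i$.
\end{lemma}

\begin{proof}
Order the monomials first by $|\sigma|$ and then lexicographically. We run
Buchberger's algorithm, keeping a finite set of elements of $\mathcal J$ with
leading coefficient $1$. Reduce the given generators and all $S$-pairs by this
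set. If some remainder is not identically zero, take its largest monomial whose
coefficient is not identically zero. Pass to an open subset on which this
coefficient has no zeros, divide by it, and adjoin the result to the set.

The new leading monomial is not a derivative of an earlier one, so the process
stops by Dickson's lemma. At the end all remainders vanish. Buchberger's
criterion applies, because the leading coefficients are $1$ and commuting
$D_\mu$ with a function lowers the order. So we have a Gr\"obner basis. The
monomials that are not derivatives of its leading monomials form the required
$\A$-basis. The other two claims hold because reduction does not raise the
order.
\end{proof}

\end{document}
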